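\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Heis}{\mathcal{H}}
\newcommand{\HC}{\mathfrak{H}}
\newcommand{\Cl}{\mathcal{C}\ell}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\HH}{HH}
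\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Rem}{Rem}
\DeclareMathOperator{\gr}{gr}

\title{Hochschild Homology of the Twisted Heisenberg Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Hochschild homology of the twisted Heisenberg category in all degrees, in both parities and at every central charge, together with its product and Connes' operator. The answer consists of two algebras. The first extends the algebra $W^-$ of Kac, Wang and Yan by differential forms; in degree zero and central charge $-1$ this is the theorem of O\u{g}uz and Reeks. The second contains the odd part of the trace. It is built from fermions and Bloch's Lie algebra of differential operators, and its structure depends on the parity of the central charge.
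\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A linear monoidal category $\mathcal C$ can be decategorified in several ways. Its Grothendieck ring records objects. Its trace
\[
\Tr(\mathcal C)=\Big(\bigoplus_X\End_{\mathcal C}(X)\Big)\Big/\operatorname{span}\{fg-gf\}
\]
also records endomorphisms \cite{BGHL}. The trace is in turn the degree zero part of the Hochschild homology $\HH(\mathcal C)$, a graded algebra on which Connes' operator $B$ acts as a derivation.

Several Heisenberg categories have been studied from this point of view. Cautis, Lauda, Licata and Sussan \cite{CLLS} identified the trace of Khovanov's category \cite{Kh} with a central quotient of $W_{1+\infty}$. Mousaaid and Savage \cite{MS} obtained the elliptic Hall algebra from the quantum Heisenberg category. For the Heisenberg category of a symmetric Frobenius superalgebra, Reeks and Savage \cite{RS} computed the trace as a vector space and conjectured its product. Gyenge and Logvinenko \cite{GL} used Hochschild homology to extract a Heisenberg algebra from the Heisenberg $2$-category of a dg category.

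The twisted Heisenberg category $\Heis_{tw}$ of Cautis and Sussan \cite{CS} comes from the rank one Clifford superalgebra, which is not symmetric in the sense of \cite{RS}. It is the case $\kappa=-1$ of a family of supercategories $\Heis_\kappa$, $\kappa\in\Z$, also called isomeric Heisenberg categories \cite{Sa,BS}. O\u{g}uz and Reeks \cite[Theorem 1.1]{OR} showed that the even part of $\Tr(\Heis_{tw})$ is a central quotient of the subalgebra $W^-$ of $W_{1+\infty}$ from \cite{KWY}. Their theorem concerns one parity, one homological degree and one central charge. We remove all three restrictions, working over $\C$ as they do.

A supercategory has two Hochschild homologies, $\HH^+$ and $\HH^-$, according to the sign that an odd morphism acquires when it travels round the annulus. Both are algebras if the category is monoidal. The ordinary Hochschild homology, formed with no parity signs, is recovered from
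\begin{equation}\label{ordinary}
\HH(\mathcal C)_{\bar0}=\HH^-(\mathcal C),\qquad \HH(\mathcal C)_{\bar1}=\HH^+(\mathcal C)_{\bar1}.
\end{equation}
Thus $\HH^-_0$ is the even trace of \cite{OR}, while the odd trace belongs to the supertrace $\HH_0^+$.

In Section 2 we define differential graded Lie algebras $\hat\w^\pm$ with a central element $C$. In degree zero, $\hat\w^-$ is the Lie algebra of Kac, Wang and Yan, and $\hat\w^+$ is the Lie algebra of Bloch \cite{Bl}. In degree one they consist of the de Rham differentials of these operators. The algebra $\hat\w^+$ acts on $V=\C[t,t^{-1}]/\C$, which we regard as an odd space.

\begin{theorem}\label{main}
For every $\kappa\in\Z$ there are isomorphisms of graded superalgebras
\[
\W^-_\kappa\longrightarrow\HH^-(\Heis_\kappa),\qquad \W^+_\kappa\longrightarrow\HH^+(\Heis_\kappa)
\]
which carry the de Rham differential to Connes' operator. Here:
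\begin{enumerate}
\item $\W^-_\kappa=U(\hat\w^-)/\langle C-\kappa\rangle$;
\item if $\kappa$ is even, $\W^+_\kappa=U(\hat\w^+\ltimes V)/\langle C-\kappa\rangle$;
\item if $\kappa$ is odd, $\W_\kappa^+$ is generated by $\w^+$ and a Clifford algebra on $V$, with the relations \eqref{oddrel1} and \eqref{oddrel2}.
\end{enumerate}
\end{theorem}

The difference between (2) and (3) is already visible on the Virasoro elements $L_n\in\w^+$ and the fermions $\psi_n\in V$:
\begin{align*}
\kappa\text{ even:}&\quad[\psi_1,\psi_{-1}]=0,&&[L_2,L_{-2}]=-4L_0-\tfrac{\kappa}{2};\\
\kappa\text{ odd:}&\quad[\psi_1,\psi_{-1}]=1,&&[L_2,L_{-2}]=-4L_0-\tfrac{\kappa+1}{2}+\psi_1\psi_{-1}.
\end{align*}
For $\Heis_{tw}$ itself, the cohomology of $B$ is the twisted Heisenberg algebra on $\HH^-$ and a Clifford algebra on $\HH^+$ (Corollary \ref{derham}).

As in \cite{CLLS,OR}, we compare two actions on Fock spaces. The usual Fock space does not detect higher homology, so we construct module categories over a transcendental extension $K$ of $\C$. Their Hochschild homologies are Fock spaces with coefficients in the differential forms on $K$. The construction uses the seminormal formulas of \cite{Na,HKS,Wa,SW}. The idea of obtaining asymptotically faithful actions at a fixed central charge from many generic parameters is that of the generalized cyclotomic quotients in \cite{BSW}. Our actions also give the basis theorem for $\Heis_\kappa$ that we need. When $\kappa$ is even the fermions act by zero, and we recover their relations from the Jacobi identity.

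Section 2 introduces the $W$-algebras and their Fock spaces. Section 3 recalls $\Heis_\kappa$ and bounds the homology of the degenerate affine Hecke--Clifford algebras. Section 4 constructs the module categories, evaluates bubbles on them and proves the basis theorem. Section 5 computes the induced action on homology. Section 6 gives a triangular decomposition and proves Theorem \ref{main}.

\section{W-algebras}

In this section we define the algebras $\W_\kappa^\pm$, find generators, and construct their Fock spaces. Homogeneous elements have a \emph{degree} and a \emph{parity}. Interchanging elements $a,b$ of degrees $i,j$ costs the sign $(-1)^{ij+\bar a\bar b}$, and $[a,b]$ is the corresponding commutator. There is also a grading by \emph{rank}, which produces no signs.

\subsection{The Lie algebras $\w^\pm$}

Let $\mathbb F$ be the field obtained from $\C(D)$ by adjoining $\sqrt{D+n}$ for all $n\in\Z$. The shift $D\mapsto D+1$ extends to $\mathbb F$. Put
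\[
\mathcal A=\bigoplus_{n\in\Z}t^n(\mathbb F\oplus\mathbb F\,dD),\qquad \omega(D)\,t=t\,\omega(D+1),\qquad d(t^n\omega)=t^nd\omega .
\]
This is a differential graded algebra of even parity, in which $dD$ has degree one and $t^n\omega$ has rank $n$. For $n\in\Z$ and $j\ge0$ define
\[
w^-_{n,j}=t^n\big(D+\tfrac n2\big)^j\quad(n+j\text{ odd}),\qquad
w^+_{n,j}=t^n\big(\sqrt D\sqrt{D+n}\big)^j\quad(j\text{ odd}).
\]
Let $\w^\pm$ be the space with basis the $w^\pm_{n,j}$ together with the $dw^\pm_{n,j}$, $j>0$. We say that these elements have \emph{order} $j$. We drop the sign when it is understood.

\begin{lemma}
The spaces $\w^\pm$ are closed under the commutator of $\mathcal A$.
\end{lemma}
\begin{proof}
Let $\tau_\pm$ be the anti-involution $t\mapsto\pm t$, $D\mapsto-D$ of $\mathcal D=\bigoplus_nt^n\C[D]$. It multiplies $t^n(D+n/2)^j$ by $(\pm1)^n(-1)^j$. Letting $X$ and $Y$ run through the symmetric and the skew elements for the relevant $\tau_\pm$, we have
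\[
\w^-=\{Y+X\,dD\},\qquad \w^+=\{D^{1/2}XD^{1/2}+D^{-1/2}YD^{-1/2}dD\}.
\]
The claim for $\w^-$ follows. For $\w^+$, note that $XDX'-X'DX$ is symmetric and $DXY-YXD$ is skew.
\end{proof}

The degree zero part of $\w^-$ is the algebra $\mathcal D^-$ of \cite{KWY}. Conjugation by $D^{1/2}$ identifies the degree zero part of $\w^+$ with $\{XD\}\subset\mathcal D$, the algebra of \cite{Bl}. The standard cocycle on $\mathcal D$ \cite{KR} therefore gives a cocycle $\Psi$ on $\w^\pm$. It vanishes unless both arguments have degree zero and their ranks are opposite, and
\[
\Psi(t^nf,t^{-n}g)=\sum_{y=-n}^{-1}\theta(y),\qquad\theta(D)=f(D)g(D+n)\in\C[D],\quad n\ge0 .
\]
Let $\hat\w^\pm=\w^\pm\oplus\C C$ have the bracket $[a,b]+\frac12\Psi(a,b)C$, and put
\[
U^\pm_\kappa=U(\hat\w^\pm)/\langle C-\kappa\rangle,\qquad \W_\kappa^-=U^-_\kappa.
\]
The elements $L_n=w^+_{n,1}$ satisfy $[L_m,L_n]=(n-m)L_{m+n}-\delta_{m,-n}\frac{m^3-m}{12}C$.

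\begin{remark}
Our cocycle is half of the one printed in \cite{OR}, and we match the upward and downward strands with $2t^{\pm1}$ rather than $\sqrt2\,t^{\mp1}$. The sign of $C$ is a matter of convention. The factor $\frac12$ is what makes $C$ equal to $\pm1$ for $\Heis_{tw}$ under our isomorphism.
\end{remark}

\subsection{The algebra $\W^+_\kappa$}

Let $V$ be the odd space of degree zero with basis $\psi_y$, $y\in\Z\setminus\{0\}$, where $\psi_y$ has rank $y$ and order $0$. Put $\psi_0=0$ and $d\psi_y=0$. The action of $\{XD\}$ on $\C[t,t^{-1}]/\C$ makes $V$ a $\w^+$-module:
\[
w_{n,j}\psi_y=y\big(y(y+n)\big)^{(j-1)/2}\psi_{y+n},\qquad (dw_{n,j})\psi_y=0.
\]
It preserves the skew form $\langle\psi_y,\psi_z\rangle=y\delta_{y,-z}$. Let $V_+$ be spanned by the $\psi_y$ with $y>0$. For $a\in\w^+$, let $T_a\in\End(V_+)$ be the action of $a$ followed by the projection to $V_+$, and let $\partial(T_a)$ be its extension to a derivation of the exterior algebra $\Lambda V_+$. Let $\Cl(V)$ be the Clifford algebra with relations
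\[
\psi_y\psi_z+\psi_z\psi_y=|y|\,\delta_{y,-z}.
\]
It acts faithfully on $\Lambda V_+$ by exterior multiplications and contractions.

\begin{definition}
For even $\kappa$, put $\W^+_\kappa=U(\hat\w^+\ltimes V)/\langle C-\kappa\rangle$, where $[V,V]=0$. For odd $\kappa$, let $\W_\kappa^+$ be the subalgebra of $U^+_{\kappa+1}\otimes\End(\Lambda V_+)$ generated by $1\otimes\Cl(V)$ and the elements $\tilde a=a\otimes1+1\otimes\partial(T_a)$, $a\in\w^+$, with differential $d\otimes1$.
\end{definition}

For odd $\kappa$ and $a,b\in\w^+$, with $a$ of rank $n$, the definition gives
\begin{align}
[\tilde a,\psi_y]&=\begin{cases}a\psi_y&\text{if }y(y+n)>0,\\0&\text{otherwise,}\end{cases}\label{oddrel1}\\
[\tilde a,\tilde b]&=\widetilde{[a,b]}+\frac{\kappa+1}2\Psi(a,b)+\sum_{y>0}\frac1y\Big(\big([T_a,T_b]-T_{[a,b]}\big)\psi_y\Big)\psi_{-y}.\label{oddrel2}
\end{align}
The last sum is finite. From now on we omit the tildes.

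Write $\g=\w^-$ or $\g=\w^+\ltimes V$, according to the sign. Let $\g_n$ and $\w_n$ be the parts of rank $n$, and $\g^>$ and $\g^<$ those of positive and negative rank. In every case the maps $\g^>\to\W_\kappa^\pm$ and $\g^<\to\W^\pm_\kappa$ respect brackets.

Arrange the basis of $\g$ so that positive ranks come first (beginning with $\psi_1$, if present), then negative ranks, then rank zero. A \emph{monomial} is a weakly increasing product of basis elements in which no $dw_{n,j}$ or $\psi_y$ is repeated. The monomials form a basis of $\W^\pm_\kappa$. For the enveloping algebras this is the PBW theorem. In the remaining case they span by \eqref{oddrel1} and \eqref{oddrel2}, and their leading terms in the PBW filtration of $U^+_{\kappa+1}$ are independent. In particular, \eqref{oddrel1} and \eqref{oddrel2} are defining relations.

\subsection{Generators}

Call the $w_{\pm1,j}$ \emph{basic}. For the sign $+$, also call $w_{\pm2,1}$ and $\psi_{\pm1}$ basic.

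\begin{lemma}\label{gens}
The following statements and their analogues for $\g^<$ hold.
\begin{enumerate}
\item Let $b$ be a basis element of $\g^>$ of degree zero and order $j$ which is not basic. Modulo basis elements of lower order, $b$ is a multiple of a bracket of two degree zero basis elements of $\g^>$ whose orders add up to $j+1$.
\item For the sign $+$, the Lie algebra $\g^>$ is generated by $\g_1$ and $L_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expansion at $D=\infty$ gives, modulo lower order,
\begin{equation}\label{symbol}
[w_{m,i},w_{n,j}]\equiv(in-jm)\,w_{m+n,i+j-1}.
\end{equation}
For (1), use $[w^-_{1,0},w^-_{n,j+1}]\equiv-(j+1)w^-_{n+1,j}$, $[w^+_{1,j},w^+_{n,1}]\equiv(jn-1)w^+_{n+1,j}$ and $[L_1,\psi_n]=n\psi_{n+1}$. For (2), use also $[w^+_{n,j},dw^+_{1,1}]\equiv dw^+_{n+1,j}$.
\end{proof}

\subsection{Fock space representations}\label{focksec}

Fix an algebraically closed field $K\supset\C$ of infinite transcendence degree, and a square root of each of its elements, with $\sqrt1=1$. Let $\Omega_K$ be the algebra of differential forms of $K$ over $\C$. A \emph{line} is a coset $u+\Z$ with $u\in K\setminus\C$. A form $\omega(D)$ over $\mathbb F$ has a value $\omega(y)\in\Omega_K$ at each point $y$ of a line. We use four kinds of components, each with a class of allowed subsets and a charge:
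\[
\begin{array}{llr}
\text{component}&\text{allowed subsets}&\text{charge}\\\hline
u+\Z&\text{one-element sets}&0\\
u+\Z&\text{sets differing finitely from }u+\Z_{<0}&-2\\
u+\Z&\text{sets differing finitely from }u+\Z_{\ge0}&2\\
\Z_{>0}&\text{finite sets}&-1
\end{array}
\]
Given $\kappa$, take the half-line $\Z_{>0}$ if $\kappa$ is odd, and fix lines of charge $\pm2$ so that the total charge is $\kappa$. For $N\ge0$, add $N$ lines $u_i+\Z$ of charge zero. All the parameters $u$ are taken algebraically independent. Let $K_0$ be the algebraic closure of the field generated over $\C$ by the parameters of the lines of charge $\pm2$. A \emph{configuration} $S$ is a union of allowed subsets, one from each component. Put
\[
\F_N=\bigoplus_S\Omega_K\,e_S,\qquad de_S=0.
\]

If $a\in S$ and $a+1\notin S$, call $a$ \emph{addable}, and let $S^a$ be obtained by replacing $a$ with $a+1$. If the half-line is present and $1\notin S$, also call $0$ addable and put $S^0=S\cup\{1\}$. In both cases $a$ is \emph{removable} for $S^a$. The sets $\Add(S)$ and $\Rem(S)$ of addable and removable labels are finite and disjoint. Put
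\[
\xi_a=\sqrt a\sqrt{a+1},\qquad m_0=x,\qquad m_a=x^2-a(a+1)\quad(a\ne0).
\]
Distinct labels have distinct values of $a(a+1)$. If $m_{\Add}$ and $m_{\Rem}$ are the products of the $m_a$ over $\Add(S)$ and $\Rem(S)$, then counting on each component gives
\begin{equation}\label{charge}
\deg m_{\Rem}-\deg m_{\Add}=\kappa .
\end{equation}
For $y,z$ in one component, let $E_{z,y}$ move an element of $S$ from $y$ to $z$, with a factor $-1$ for each element strictly between them. It gives zero if the move is impossible, and $E_{y,y}$ records whether $y\in S$. These operators have the commutators of matrix units.

\begin{proposition}\label{fock}
The algebra $\W_\kappa^\pm$ acts on $\F_N$ by matrices over $\Omega_K$, with $dw$ acting as $[d,w]$, in such a way that the following hold.
\begin{enumerate}
\item Each $\omega\in\w_0$ is uniquely $G(D)-G(D-1)$ for a polynomial form $G$ in $D(D+1)$ without constant term, and it acts on $e_S$ by
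\[
\sum_{a\in\Add(S)}G(a)-\sum_{a\in\Rem(S)}G(a).
\]
\item The entry of $w^-_{1,j}$ from $S$ to $S^a$ is $(a+\frac12)^j$, halved if $a=0$. The entry of $w^-_{-1,j}$ from $S^a$ to $S$ is $(a+\frac12)^j$.
\item The entry of $w^+_{1,j}$ from $S$ to $S^a$ is $\xi_a^j$, the entry of $\psi_1$ from $S$ to $S^0$ is $1$, and $L_2=\sum_y\sqrt y\sqrt{y+2}\,E_{y+2,y}$. The elements $w^+_{-1,j}$, $\psi_{-1}$, $L_{-2}$ act by the transposed matrices.
\end{enumerate}
Entries not listed are zero. In particular $V$ acts by zero when $\kappa$ is even.
\end{proposition}
\begin{proof}
We treat each component and take the tensor product.

On a line, let $t^n\omega$ act by $\sum_y\omega(y)E_{y+n,y}$ for $n\neq0$, and use (1) for $n=0$. Moving an element from $y$ to $z$ changes the scalar in (1) by $\omega(z)-\omega(y)$. So only the commutator of $t^n\omega$ and $t^{-n}\omega'$, $n>0$, needs checking. The polynomial form $\theta(D)=\omega(D)\omega'(D+n)$ is invariant under $D\mapsto-n-D$. Hence $G(D)=\sum_{i=0}^{n-1}\theta(D-i)$ is a polynomial form in $D(D+1)$. Its constant term is $G(-1)=\Psi(t^n\omega,t^{-n}\omega')$. The bracket in $\w$ is $G(D-1)-G(D)$, while the operators have commutator
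\[
\sum_y\theta(y)(E_{y+n,y+n}-E_{y,y})=\sum_{a\in\Rem(S)}G(a)-\sum_{a\in\Add(S)}G(a).
\]
Thus $C$ acts by $2(|\Rem(S)|-|\Add(S)|)$, the charge of the line.

On the half-line, for the sign $+$, use $\Lambda V_+$, with $e_S$ the exterior product of the $\psi_y/\sqrt y$, $y\in S$, in increasing order. The lines then have total charge $\kappa+1$, as the definition of $\W^+_\kappa$ requires.

For the sign $-$, use the spin module (cf.\ \cite{KWY}), with one-forms acting by zero. Explicitly, let $\phi_y\phi_z+\phi_z\phi_y=(-1)^y\delta_{y,-z}$, where $\phi_y$ creates $y$ for $y>0$ and $\phi_0e_S=(-1)^{|S|}e_S/\sqrt2$. The normally ordered operator
\[
t^nf\longmapsto\tfrac12\sum_{y\in\Z}(-1)^yf(y):\!\phi_{y+n}\phi_{-y}\!:
\]
has commutator $f(y)\phi_{y+n}$ with $\phi_y$. The vacuum coefficient of $(t^{-n}g)(t^nf)$ is $\frac12\Psi(t^nf,t^{-n}g)$, so $C=-1$. In rank $\pm1$, the terms that create and remove $1$ carry extra factors from $\phi_0$ whose product is $\frac12$. Rescaling $e_S$ by a function of $|S|$ gives (2).

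For both signs, $f(D)$ acts on the half-line by $\sum_{y\in S}f(y)$, which agrees with (1).
\end{proof}

\begin{proposition}\label{faithful}
The action on $\bigoplus_N\F_N$ is faithful for $\W_\kappa^-$, and for $\W_\kappa^+$ with $\kappa$ odd. For $\W^+_\kappa$ with $\kappa$ even, its kernel is spanned by the monomials that contain some $\psi_y$.
\end{proposition}
\begin{proof}
In the last case we must show that $U^+_\kappa$ acts faithfully. Put $Z=\Cl(V)$ in the second case and $Z=\C$ otherwise. Let $\mathcal E$ be the algebra of column-finite matrices on $\F_0$ with entries in $\Omega_{K_0}$, so that $Z\subset\mathcal E$. The action on $\F_N$ factors through $\mathcal A^{\otimes N}\otimes\mathcal E$. This algebra acts faithfully, since $u_1,\dots,u_N$ are algebraically independent over $K_0$.

Given a nonzero element, let $N$ be the largest number of factors from $\w$ in one of its monomials. Its leading term lies in $\operatorname{Sym}^N(\w)\otimes Z$. Project its image to $(\mathcal A/\C1)^{\otimes N}\otimes\mathcal E$. A term survives only if each of the $N$ lines receives a factor from $\w$. So the projection is the symmetrization of the leading term, which is nonzero because $\w\cap\C1=0$.
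\end{proof}

\section{Twisted Heisenberg category}

We now recall the category and define its two Hochschild homologies. We then bound the part of the homology that comes from upward strands.

\subsection{Definition of $\Heis_\kappa$}\label{defsec}

Following \cite{Sa,BS}, the strict monoidal supercategory $\Heis_\kappa$ is generated by objects $P,Q$, an odd morphism $c\colon P\to P$, and even morphisms
\[
x\colon P\to P,\qquad s\colon PP\to PP,\qquad\eta\colon\one\to QP,\qquad\eps\colon PQ\to\one .
\]
We draw $P,Q$ as upward and downward strands, $c,x$ as hollow and solid dots, and $s$ as a crossing. Strands are numbered from the left. The cup $\eta$ and cap $\eps$ satisfy the zigzag relations, and
\begin{equation}\label{sergeev}
\begin{gathered}
c^2=1,\qquad cx=-xc,\qquad s^2=1,\qquad s_1s_2s_1=s_2s_1s_2,\\
sc_1=c_2s,\qquad x_1s-sx_2=1-c_1c_2 .
\end{gathered}
\end{equation}
Let $\chi=(QP\eps)(QsQ)(\eta PQ)\colon PQ\to QP$ be the sideways crossing. With $i\in\{0,1\}$ and $0\le j<|\kappa|$, we require the following matrix to be invertible:
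\begin{equation}\label{inversion}
\begin{aligned}
\big(\chi,\ (Qx^jc^i)\eta\big)&\colon PQ\oplus\one^{\oplus2|\kappa|}\to QP&&\text{if }\kappa\le0,\\
\big(\chi,\ \eps(x^jc^iQ)\big)^{\mathsf T}&\colon PQ\to QP\oplus\one^{\oplus2\kappa}&&\text{if }\kappa>0.
\end{aligned}
\end{equation}
By \cite[Theorems 1.2 and 1.3]{Sa} there is then a second adjunction $\eta'\colon\one\to PQ$, $\eps'\colon QP\to\one$. For the same $i,j$, it satisfies
\begin{equation}\label{leftadj}
\begin{aligned}
\eps'\chi&=\delta_{\kappa,0}\,\eps,&\eps'(Qx^jc^i)\eta&=\delta_{i,0}\delta_{j,|\kappa|-1}&&\text{if }\kappa\le0,\\
\chi\eta'&=0,&\eps(x^jc^iQ)\eta'&=-\delta_{i,0}\delta_{j,\kappa-1}&&\text{if }\kappa>0.
\end{aligned}
\end{equation}
A \emph{bubble} is a circle carrying dots. The last defining relation is that odd bubbles vanish. For $\kappa=-1$ we obtain the category $\Heis_{tw}$ of \cite{CS,OR}.

We use the following further consequences of the same two theorems. Solid dots and crossings slide over cups and caps. A hollow dot does so up to sign, and its left and right mates differ by $(-1)^\kappa$. Modulo diagrams with fewer crossings, dots pass through crossings, the second and third Reidemeister moves hold, and curls vanish. A bubble can be moved across a strand at the cost of terms with smaller bubbles and extra dots. The bubbles of either orientation are polynomials in those of the other.

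\subsection{Hochschild homology}

Let $\mathcal C$ be a supercategory. Its Hochschild chains are spanned by the tensors $f_0\otimes\dots\otimes f_n$ of cyclically composable morphisms. We define $\HH^\pm(\mathcal C)$ by the usual differential, except that bringing $f_n$ to the front also costs
\[
(\pm1)^{\bar f_n}(-1)^{\bar f_n(\bar f_0+\dots+\bar f_{n-1})}.
\]
Thus $\HH^+$ is Hochschild homology computed in superspaces, and $\HH^-$ is the same with coefficients twisted by the parity automorphism. An automorphism acts trivially on the homology twisted by it. So the odd part of the complex for $\HH^-$ is acyclic, and we discard it. The displayed sign is $1$ on even chains for $\HH^-$ and on odd chains for $\HH^+$, which proves \eqref{ordinary}.

Both complexes come from cyclic modules, and the standard theory \cite{Lo} applies to them. We use Morita invariance, compatibility with filtered unions, the K\"unneth theorem, and the fact that $B$ is a derivation of the shuffle product on homology. Hence $\HH^\pm(\Heis_\kappa)$ is an algebra with derivation $B$. It acts on $\HH^\pm(\M)$ for each module supercategory $\M$, and $Ba$ acts as $[B,a]$. If $R$ is a polynomial algebra or a field over $\C$, then $\HH^\pm(R)=\Omega_R$ and $B=d$. For the Clifford superalgebra $\Cl_\ell$ on $\ell$ generators, $\HH^\pm(\Cl_\ell)$ is one-dimensional and lies in degree zero. It is spanned by $[1]$ for the sign $-$ and by $[c_1\cdots c_\ell]$ for the sign $+$.

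\subsection{Degenerate affine Hecke--Clifford algebra}

Let $\HC_n$ be the superalgebra defined by \eqref{sergeev} on $n$ strands, and put $A=\HC_1$. Filter $\HC_n$ by the number of solid dots. Its PBW theorem \cite{Na} says that $\gr\HC_n=A^{\otimes n}\rtimes S_n$. The algebra $\HC_n$ acts on $P^n$, and $\HC_n^{op}$ acts on $Q^n$ by the mates $f^*$ with respect to $\eta,\eps$. Juxtaposition makes
\[
\sH^>=\bigoplus_{n\ge0}\HH^\pm(\HC_n),\qquad\sH^<=\bigoplus_{n\ge0}\HH^\pm(\HC_n^{op})
\]
into algebras. They do not depend on $\kappa$, and they map to $\HH^\pm(\Heis_\kappa)$.

Let $F_j$ consist of the classes of cycles with at most $j$ solid dots in total. Then $F_iF_j\subset F_{i+j}$ and $BF_j\subset F_j$. In degree zero, conjugation by a block permutation shows that
\begin{equation}\label{drop}
[F_i,F_j]\subset F_{i+j-1}.
\end{equation}
The space $\HH_0^-(\HC_n)$ was studied in \cite{Re}, and the homology of graded Hecke algebras in \cite{So}. We need only an upper bound.

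\begin{proposition}\label{bound}
The dimensions of $F_j\HH^\pm(\HC_n)$ and $F_j\HH^\pm(\HC^{op}_n)$ are at most the number of monomials in $\g^>$ of rank $n$ and total order at most $j$.
\end{proposition}
\begin{proof}
Passing to an associated graded complex cannot decrease the dimension of homology, and $A^{op}\cong A$. So it suffices to compute $\HH^\pm(A^{\otimes n}\rtimes S_n)$ with its grading by dots. We use the usual decomposition for a crossed product of an algebra $R$ with a finite group: its homology is the space of coinvariants in $\bigoplus_g\HH(R,Rg)$.

First take $A=\C[x]\oplus\C[x]c$. The two summands are $\Omega_{\C[x]}$ and $\C c$. The group $\Z/2$ acts on them by $\omega(x)\mapsto\mp\omega(-x)$ and $c\mapsto\pm c$. Hence $\HH^-(A)$ is spanned by the $x^j$ and $d(x^j)$ with $j$ even, and $\HH^+(A)$ by $c$ and the $x^j$ and $d(x^j)$ with $j$ odd.

For the wreath products we argue as in \cite{EO}. Let $\pi$ be the twisting automorphism, which is the identity or the parity automorphism. An $n$-cycle $g$ contributes the homology of $A$ with coefficients in $A_\pi\otimes_A\dots\otimes_AA_\pi=A_{\pi^n}$. On this space $g\pi$ acts trivially, so the coinvariants of $g$ are those of $\pi$. Call them $M_n$. Then $M_n=\HH^+(A)$ for the sign $+$. For the sign $-$, we get $M_n=\HH^-(A)$ for odd $n$ and $M_n=\HH^+(A)_{\bar0}$ for even $n$. Summing over cycle types, the K\"unneth theorem gives
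\[
\bigoplus_{n\ge0}\HH^\pm(A^{\otimes n}\rtimes S_n)\cong\operatorname{Sym}\Big(\bigoplus_{n\ge1}M_n\Big),
\]
where $\operatorname{Sym}$ obeys our sign rule. Finally $x^j\mapsto w_{n,j}$, $d(x^j)\mapsto dw_{n,j}$, $c\mapsto\psi_n$ identifies $M_n$ with $\g_n$, and the number of dots with the order.
\end{proof}

\section{Bubbles}

In this section we categorify the spaces $\F_N$ and evaluate the bubbles on them. This yields the algebraic independence of the bubbles and bases for all morphism spaces.

\subsection{Categorified Fock spaces}

For a label $a$, put $A_a=(K\otimes A)/(m_a)$, and let $\Delta_a$ be the following $A_a$-supermodule. If $a\ne0$, then $\Delta_a=K^{1|1}$, where $x$ acts by $\xi_a$ on the even basis vector and by $-\xi_a$ on the odd one, and $c$ exchanges them. If $a=0$, then $\Delta_0=A_0=K\otimes\Cl_1$. The supercommutant $A'_a$ of $A_a$ on $\Delta_a$ is $K$ in the first case and is isomorphic to $K\otimes\Cl_1$ in the second. In both cases the supercommutant of $A'_a$ is $A_a$.

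Let $\M_S$ be the category of finite-dimensional supermodules over $K\otimes\Cl_\ell$, where $\ell=|S\cap\Z|$, and put $\M_N=\bigoplus_S\M_S$. For $a\in\Add(S)$ define an adjoint pair of functors between $\M_S$ and $\M_{S^a}$ by
\[
P_aM=\Delta_a\otimes_KM,\qquad Q_aM'=\Hom_{A_a'}(\Delta_a,M').
\]
For $a=0$, the extra Clifford generator is that of $A'_0$. Put $P=\bigoplus P_a$ and $Q=\bigoplus Q_a$. Let $\eta,\eps$ be the unit and counit, and let $x,c$ act on $\Delta_a$.

We have $P_aP_a=0$. For $a\ne b$, consider on $\Delta_a\otimes\Delta_b$ the operator
\[
r=\frac1{x_1-x_2}-\frac1{x_1+x_2}c_1c_2=\sum_{i=0,1}c_1^i\frac1{x_1-x_2}c_2^i,
\]
and let $\sigma$ be the signed flip onto $\Delta_b\otimes\Delta_a$. Direct calculation gives
\begin{equation}\label{rrel}
\begin{gathered}
x_1r-rx_2=1-c_1c_2,\qquad rc_1=c_2r,\qquad\sigma r=-r\sigma,\\
1-r^2=1-\frac{2(x_1^2+x_2^2)}{(x_1^2-x_2^2)^2}=\frac{((a-b)^2-1)((a+b+1)^2-1)}{(a-b)^2(a+b+1)^2}.
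\end{gathered}
\end{equation}
Choose square roots $\mu_{ab}=\mu_{ba}$ of the last scalar. Among our labels, $\mu_{ab}=0$ exactly when $a-b=\pm1$. Otherwise the moves $a$ and $b$ involve disjoint sites and can be made in either order. So we may define $s=r+\mu_{ab}\sigma$ on $P_aP_b$. This is the seminormal formula of \cite{Na,HKS,Wa}.

\begin{proposition}\label{action}
These data define an action of $\Heis_\kappa$ on $\M_N$.
\end{proposition}
\begin{proof}
By \eqref{rrel}, all of \eqref{sergeev} holds except possibly the braid relation.

\emph{The braid relation.} Suppose first that the three labels are distinct. Put $f_{ij}=(x_i-x_j)^{-1}$ and $g_{ij}=(x_i+x_j)^{-1}$. Then
\[
r_{12}r_{23}=f_{12}f_{23}+g_{12}g_{23}c_1c_2-f_{12}g_{23}c_2c_3+g_{12}f_{23}c_3c_1 .
\]
The sum of this expression over cyclic permutations of the indices is zero, because the cyclic sum of $f_{12}f_{23}$ is zero and $g_{12}g_{23}+f_{31}(g_{23}-g_{12})=0$. Since $r_{ji}=-r_{ij}$, we obtain
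\[
r_{12}r_{23}=r_{13}r_{12}+r_{23}r_{13},\qquad r_{23}r_{12}=r_{12}r_{13}+r_{13}r_{23}.
\]
Expand $s_1s_2s_1$ and $s_2s_1s_2$ in products of flips. The terms of length two and three agree at once. The terms of length one agree by the two identities. By the first identity and $\mu^2=1-r^2$, both terms of length zero equal $r_{13}+r_{23}r_{13}r_{12}$.

The only possible sequence of three labels with a repetition is $(0,1,0)$. There $x_1=x_3=0$ and $x_2^2=2$, so $s_1=-x_2^{-1}(1+c_1c_2)$ and $s_2=x_2^{-1}(1+c_3c_2)$. The operators $x_2^{-1}$, $x_2^{-1}c_1c_2$, $x_2^{-1}c_3c_2$ anticommute and have square $\frac12$. Hence $s_1s_2+s_2s_1=-1$, and both sides of the braid relation equal $-s_1-s_2$.

\emph{Invertibility of \eqref{inversion}.} For $a\ne b$, the map $\chi$ sends $P_aQ_b$ to $Q_bP_a$. Both functors vanish if $a-b=\pm1$. Otherwise $\chi$ is $\mu_{ab}$ times the canonical isomorphism between them. It remains to treat, for $M\in\M_S$, the summands that lie in $\M_S$ again. On one side,
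\begin{equation}\label{QP}
\bigoplus_{a\in\Add(S)}Q_aP_aM=\bigoplus_aA_a\otimes M=\Cl_1\otimes K[x]/(m_{\Add})\otimes M,
\end{equation}
and $\eta$ is the inclusion of $1\otimes M$. On the other side, the pairing $(\beta,p)\mapsto\eps(\beta p)$ identifies $P_bQ_bM$ with $\Hom_K(A_b,M)$. For $b\neq0$ this holds because $A_b=\End_K(\Delta_b)$. For $b=0$ it reduces to the case $M=\Delta_0$, where it is the isomorphism $\Cl_1\otimes\Cl_1^{op}\cong\End(\Cl_1)$. By partial fractions, the map
\[
\Theta(p)=\sum_{i=0,1}\sum_{j\ge0}c^ix^{-j-1}\otimes\eps(x^jc^ip)
\]
is therefore an isomorphism
\[
\bigoplus_{b\in\Rem(S)}P_bQ_bM\longrightarrow\Cl_1\otimes\{g/m_{\Rem}:\deg g<\deg m_{\Rem}\}\otimes M .
\]
The second formula for $r$ shows that $\chi(p)$ is the reduction of $\Theta(p)$ modulo $m_{\Add}$. Since $m_{\Add}$ and $m_{\Rem}$ are coprime, reduction is a bijection
\begin{equation}\label{crt}
\{g/m_{\Rem}:\deg g<\deg m_{\Add}\}\longrightarrow K[x]/(m_{\Add}).
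\end{equation}
Now use \eqref{charge}. If $\kappa\le0$, the cups in \eqref{inversion} adjoin the polynomials of degree less than $|\kappa|$, which enlarges the space of fractions to the source of \eqref{crt}. If $\kappa>0$, the caps read off the coefficients of $x^{-1},\dots,x^{-\kappa}$. These can be prescribed freely, and their common kernel is the source of \eqref{crt}. In both cases \eqref{inversion} is invertible.

Finally, an odd bubble acts on $\M_S$ by an odd supercentral element of $K\otimes\Cl_\ell$, and hence by zero.
\end{proof}

\subsection{Action of bubbles}

Let $\Gamma\subset\End(\one)$ be the commutative algebra generated by the bubbles.

\begin{lemma}\label{bubbles}
The algebra $\Gamma$ has generators $p_1,p_3,p_5,\dots$ such that, for all $N$ and $S$, the element $p_j$ acts on $\M_S$ by the eigenvalue of $w_{0,j}=D^j$ on $e_S$.
\end{lemma}
\begin{proof}
Put $b_j=\eps'(Qx^j)\eta$ if $\kappa\le0$, and $b_j=-\eps(x^jQ)\eta'$ if $\kappa>0$. These generate $\Gamma$, and they are scalars for $j<|\kappa|$. Inserting $c^2=1$ and carrying one hollow dot round the circle gives $b_j=(-1)^{j+\kappa+1}b_j$. So $\Gamma$ is generated by the coefficients of $O(x)=1+\sum_{i\ge1}b_{|\kappa|-1+2i}\,x^{-2i}$.

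If $\kappa\le0$, then \eqref{leftadj} says that $\eps'$ reads off the coefficient of $x^{|\kappa|-1}$ in the source of \eqref{crt}. On \eqref{QP} it therefore sends $f(x)$ to the coefficient of $x^{-1}$ in $fm_{\Rem}/m_{\Add}$. If $\kappa>0$, then \eqref{leftadj} forces $\Theta\eta'=-m_{\Add}/m_{\Rem}$. Hence $O(x)$ acts by
\[
\Bigg(\frac{\prod_{a\in\Rem(S)}(1-a(a+1)x^{-2})}{\prod_{a\in\Add(S)}(1-a(a+1)x^{-2})}\Bigg)^{\pm1},
\]
with exponent $+1$ when $\kappa\le0$. Take logarithms and compare with Proposition \ref{fock}(1).
\end{proof}

\subsection{Algebraic independence and the basis theorem}

Let $X,Y$ be words in $P,Q$. For each oriented matching of their letters, choose a \emph{reduced} diagram $X\to Y$: one with no circles or self-crossings, in which two strands cross at most once. Mark a point on each strand. A \emph{standard} diagram is obtained by placing some $x^jc^i$, with $j\ge0$ and $i\in\{0,1\}$, at each marked point. The next result is due to \cite{BCK} for $\kappa=0$. Its analogue for symmetric Frobenius superalgebras is in \cite{BSW}.

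\begin{proposition}\label{basis}
The $p_j$ are algebraically independent. The standard diagrams form a basis of $\Hom(X,Y)$ over $\Gamma$, acting on the right. Every nonzero morphism acts nontrivially on some $\M_N$.
\end{proposition}
\begin{proof}
The standard diagrams span, by the relations recalled in Section \ref{defsec} and induction on the number of crossings.

Suppose that a nontrivial combination of them, with coefficients that are polynomials in $p_1,\dots,p_{2k-1}$, acts by zero on every $\M_N$. Among the matchings that occur, choose one, $\mathbf m$, with the most crossings. Let it have $n$ strands, label them $u_1,\dots,u_n$, and take $N=n+k$. Choose $S$ to contain $u_i$ or $u_i+1$, according to the side of the $i$th strand on which the rightmost region lies. Then every region of $\mathbf m$ receives a configuration. For $0\ne M\in\M_S$, the labels at the endpoints single out summands of $XM$ and $YM$. We compute the component of our relation between these summands.

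Dots, cups and caps preserve labels. Each crossing is a rotation of $r+\mu\sigma$. It is thus the sum of a term in which the labels cross and a term in which they follow the oriented smoothing. A diagram can therefore contribute only if smoothing some of its crossings yields the matching $\mathbf m$. Reduced diagrams minimize the number of crossings, so only $\mathbf m$ contributes, with no crossing smoothed. Without dots, its contribution is composed of perfect pairings and nonzero multiples of flips among the $\Delta_{u_i}$ and their duals. We conclude that
\[
\sum_\beta\gamma_\beta\,\beta=0\quad\text{on }\Delta_{u_1}\otimes\dots\otimes\Delta_{u_n},
\]
where $\beta$ runs through the monomial basis of $A^{\otimes n}$ and $\gamma_\beta$ is the value at $S$ of the corresponding coefficient.

The matrices $\beta$ have entries in the algebraic closure $K_1$ of $K_0(u_1,\dots,u_n)$, and they are linearly independent over $\C$. By Lemma \ref{bubbles}, $p_j$ acts by an element of $K_1$ plus $y_1^j+\dots+y_k^j$, where the $y_i$ are the points of $S$ on the last $k$ lines. For $j=1,3,\dots,2k-1$ these values are algebraically independent over $K_1$, since their Jacobian is a multiple of a Vandermonde determinant in the $y_i^2$. So all coefficients belonging to $\mathbf m$ are zero as polynomials, a contradiction.
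\end{proof}

\section{Distinguished elements}

We now name classes corresponding to the basic elements of $\g$, and compute how they act. Put $\Phi(w_{0,j})=[p_j]$ and
\begin{gather*}
\Phi(w^-_{1,j})=\tfrac12\big[(x^2+\tfrac14)^{j/2}\big],\\
\Phi(w^+_{1,j})=\tfrac12[x^j],\qquad\Phi(L_2)=\tfrac12[x_1s],\qquad\Phi(\psi_1)=[c].
\end{gather*}
Define $\Phi(w_{-1,j})$ and $\Phi(L_{-2})$ by replacing each morphism with its mate, and put $\Phi(\psi_{-1})=\lambda[c^*]$. Here $\lambda=-\frac12$ if $\kappa$ is odd. If $\kappa$ is even, $\lambda$ is a nonzero constant to be fixed in Section \ref{isosec}.

By Morita invariance and the K\"unneth theorem, $\HH^\pm(\M_S)$ is free of rank one over $\Omega_K$. Taking $e_S$ to be a generator of $\HH^\pm(\Cl_\ell)$, we identify
\[
\HH^\pm(\M_N)=\F_N,\qquad B=d.
\]
The functors $P,Q$ and the generating transformations are $K$-linear. So classes of degree zero act $\Omega_K$-linearly, and their action is determined on the $e_S$.

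\begin{lemma}\label{traces}
For a suitable normalization of the $e_S$, the class $\Phi(b)$ acts on $\F_N$ as $b$ does, for each $b$ above.
\end{lemma}
\begin{proof}
For $w_{0,j}$ this is Lemma \ref{bubbles}. In general, suppose that a summand of a functor has the form $M\mapsto\Delta\otimes M$, with $\Cl_\ell$ acting on $M$ alone. An endomorphism of $\Delta$ then contributes its trace for the sign $-$ and its supertrace for the sign $+$. Its mate on $\Delta^*$ contributes the same scalar. This covers all summands in which the label $0$ does not occur.

For the sign $-$, take $e_S=[1]$. A label $a\ne0$ contributes $(a+\frac12)^j$ to $\Phi(w_{\pm1,j})$. The identity of $M\in\M_S$ has class $2^{-\ell}\dim(M)e_S$. Since $P_0$ doubles dimensions and $Q_0$ preserves them, their identities contribute $1$ and $2$. As $x=0$ on $\Delta_0$, this agrees with Proposition \ref{fock}(2).

For the sign $+$, the parity of $e_S$ is that of $\ell$. So summands containing the label $0$ contribute nothing to $[x^j]$ or $[x_1s]$, and they alone contribute to $[c]$. The supertrace of $x^j$ on $\Delta_a$ is $2\xi_a^j$ for odd $j$, as required. The diagonal block of $x_1s$ on $P_aP_b$ is $x_1r$, whose supertrace is
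\[
\frac{2\xi_a}{\xi_a-\xi_b}-\frac{2\xi_a}{\xi_a+\xi_b}=\frac{4\xi_a\xi_b}{\xi_a^2-\xi_b^2}.
\]
This is antisymmetric, so the two orders cancel unless $\{a,b\}=\{y,y+1\}$. In that case only one order is possible, and an element moves from $y$ to $y+2$. The supertrace is $2\sqrt y\sqrt{y+2}$ if $y+1\notin S$, and its negative if $y+1\in S$. This is the action of $2L_2$. The mates act by the transposed matrices.

Finally let $0\in\Add(S)$. On $Q_0P_0M=A_0\otimes M$, the morphism $c^*\otimes c$ acts on $A_0$ by $\beta\mapsto-(-1)^{\bar\beta}c\beta c$, which has supertrace $-2$. So $\Phi(\psi_{-1})\Phi(\psi_1)e_S=e_S$. Rescale the $e_S$ by complex numbers depending only on $\ell$, so that $\Phi(\psi_1)e_S=e_{S^0}$. This leaves the other entries unchanged and gives Proposition \ref{fock}(3).
\end{proof}

\section{Algebra isomorphism}

We first decompose $\HH^\pm(\Heis_\kappa)$ as a vector space. We then construct a basis of monomials, and finally identify the product.

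\subsection{Hochschild homology as a vector space}

The following lemma is an instance of localization for stratifying ideals (cf.\ \cite{Ke}). Its degree zero case is in \cite[Section 2]{RS}.

\begin{lemma}\label{strat}
Let $R$ be a superalgebra with orthogonal even idempotents $1_0,\dots,1_q$ of sum $1$. Suppose given unital subalgebras $R_j\subset1_jR1_j$ and, for $j\le i,k$, graded subspaces $U_{kj}\subset1_kR1_j$ and $U'_{ji}\subset1_jR1_i$, with $U_{jj}=U_{jj}'=\C1_j$. If multiplication $\bigoplus U_{kj}\otimes R_j\otimes U'_{ji}\to R$ is bijective, then so is $\bigoplus_j\HH^\pm(R_j)\to\HH^\pm(R)$.
\end{lemma}
\begin{proof}
Put $e=1_0$ and $J=ReR$. Then $eRe=R_0$, the modules $Re$ and $eR$ are free over $R_0$, and $J\cong Re\otimes_{R_0}eR$. Hence
\[
\HH^\pm(R,J)=\HH^\pm(R_0,eR\otimes_RRe)=\HH^\pm(R_0).
\]
The ideal $J$ is idempotent, and it is projective as a left module. So $\operatorname{Tor}^R_{>0}(R/J,R/J)=0$, and $\HH^\pm(R,R/J)=\HH^\pm(R/J)$. We obtain a long exact sequence
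\[
\cdots\to\HH_n^\pm(R_0)\to\HH_n^\pm(R)\to\HH_n^\pm(R/J)\to\cdots.
\]
The algebra $R/J$ satisfies the hypotheses with indices $1,\dots,q$. By induction, $\bigoplus_{j\ge1}\HH^\pm(R_j)\to\HH^\pm(R/J)$ is bijective. This map factors through $\HH^\pm(R)$, so it splits the sequence.
\end{proof}

Let $\sT_{m,n}$ be the span of the products $\HH^\pm(\HC_m)\cdot\HH^\pm(\HC_n^{op})\cdot\Omega_\Gamma$ in $\HH^\pm(\Heis_\kappa)$.

\begin{proposition}\label{triangular}
Multiplication $\sH^>\otimes\sH^<\otimes\Omega_\Gamma\to\HH^\pm(\Heis_\kappa)$ is bijective. The spaces $\sT_{m,0}$ and $\sT_{0,n}$ are stable under left multiplication by $\Omega_\Gamma$, and
\begin{equation}\label{lower}
\big[\HH^\pm(\HC_m),\HH^\pm(\HC_n^{op})\big]\subset\bigoplus_{i\ge1}\sT_{m-i,n-i}.
\end{equation}
\end{proposition}
\begin{proof}
There are no nonzero morphisms between words with different values of $\#P-\#Q$. Let $\mathcal C$ be the full subcategory of words with $\#P-\#Q=m-n$ and length at most $m+n$. By \eqref{inversion}, it is Morita equivalent to its full subcategory on the words $P^{m-i}Q^{n-i}$. List these by increasing length.

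A matching between two such words has a reduced diagram consisting of caps, then a permutation of the through strands, then cups. In the middle part, upward strands do not cross downward ones. By Proposition \ref{basis}, Lemma \ref{strat} applies, with the algebras $\HC_{m-i}\otimes\HC_{n-i}^{op}\otimes\Gamma$ as the $R_j$, and with $U$ and $U'$ spanned by the dotted cup and cap diagrams. Thus $\HH^\pm(\mathcal C)$ is the sum of the homologies of these algebras. The first assertion follows from the K\"unneth theorem on taking the union of the categories $\mathcal C$. The second holds because $\sT_{m,0}$ and $\sT_{0,n}$ are the homologies of $\End(P^m)$ and $\End(Q^n)$.

The projection $\HH^\pm(\mathcal C)\to\sT_{m,n}$ is induced by killing the morphisms that factor through words of length less than $m+n$. In this quotient $\chi$ is invertible, and dots and crossings pass through it by the mates of \eqref{sergeev}. So $P^mQ^n\cong Q^nP^m$ compatibly with the actions of $\HC_m$ and $\HC_n^{op}$. The commutators in \eqref{lower} therefore project to zero.
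\end{proof}

\subsection{Generators of the algebra $\HH^\pm(\Heis_\kappa)$}

Extend $\Phi$ to a linear map on $\g$ as follows. For each degree zero basis element of $\g^>$ or $\g^<$ that is not basic, fix an expression as in Lemma \ref{gens}(1), and use it to define $\Phi$ recursively. Then put $\Phi(dw_{n,j})=B\Phi(w_{n,j})$.

On $\g^>$ and $\g^<$ this construction takes place in $\sH^>$ and $\sH^<$. It is independent of $\kappa$, except that $\lambda$ scales all the $\Phi(\psi_y)$ with $y<0$. By \eqref{drop}, basis elements of order $j$ go to $F_j$. By Lemma \ref{traces}, and because $Ba$ acts as $[d,a]$,
\begin{equation}\label{same}
\Phi(b)\text{ and }b\text{ act in the same way on every }\F_N,\text{ for all }b\in\g .
\end{equation}

\begin{proposition}\label{pbw}
The monomials in the classes $\Phi(b)$ form a basis of $\HH^\pm(\Heis_\kappa)$, and $B\Phi(b)=\Phi(db)$ for all $b\in\g$.
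\end{proposition}
\begin{proof}
Apply \eqref{same} and Proposition \ref{faithful} with $\kappa=-1$. They show that the monomials in $\Phi(\g^>)$ are linearly independent in $\sH^>$. Those of rank $n$ and total order at most $j$ lie in $F_j\HH^\pm(\HC_n)$, so by Proposition \ref{bound} they form a basis of it. The same argument applies to $\sH^<$. By Proposition \ref{basis}, the monomials in the $p_j$ and $Bp_j$ form a basis of $\Omega_\Gamma$. Now apply Proposition \ref{triangular}.

In particular $F_0$ lies in degree zero, so $B\Phi(\psi_y)=0$. On the other basis elements, the last assertion follows from the definition of $\Phi$ and $B^2=0$.
\end{proof}

\subsection{The isomorphism}\label{isosec}

\begin{proof}[Proof of Theorem \ref{main}, cases (1) and (3)]
By Proposition \ref{faithful}, $\W_\kappa^\pm$ acts faithfully on $\bigoplus_N\F_N$. By \eqref{same} and Proposition \ref{pbw}, a basis of $\HH^\pm(\Heis_\kappa)$ acts by the same operators as the monomial basis of $\W_\kappa^\pm$. So both algebras act faithfully with the same image, and $\Phi$ extends to an isomorphism between them. The derivations $d$ and $B$ correspond, since they do so on generators.
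\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, case (2)]
Let $\kappa$ be even. Put $\hat\g=\hat\w^+\ltimes V$ and $\Phi(C)=\kappa$, and define
\[
\delta(a,b)=[\Phi a,\Phi b]-\Phi[a,b]\qquad(a,b\in\hat\g).
\]
By Proposition \ref{pbw}, it suffices to prove that $\delta=0$ for some choice of $\lambda$.

We start from two facts. First, $\delta(a,b)$ acts by zero on every $\F_N$. So by Proposition \ref{faithful}, \emph{each monomial in $\delta(a,b)$ contains a fermion}. Second, $\delta$ vanishes on $\g^>\times\g^>$ and on $\g^<\times\g^<$. Indeed, $\sH^>$ and $\sH^<$ embed in $\HH^+(\Heis_{-1})$, where case (3) applies, and scaling the fermions is an automorphism of $\g^<$. Also $\delta$ vanishes on $\g_0\times\g_0$.

The Jacobi identities of $\hat\g$ and $\HH^+(\Heis_\kappa)$ give
\begin{equation}\label{cocycle}
\sum_{\text{cyclic}}\pm\Big([\Phi a,\delta(b,e)]+\delta(a,[b,e])\Big)=0 .
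\end{equation}
Hence $\s=\{a:\delta(a,\hat\g)=0\}$ is a Lie subalgebra. For even $a\in\s$ of degree zero,
\begin{equation}\label{equiv}
[\Phi a,\delta(b,e)]=\delta([a,b],e)+\delta(b,[a,e]).
\end{equation}
Equation \eqref{cocycle} and Lemma \ref{gens}(2) also give the following rule, and its analogue for $\g^<$.
\begin{itemize}
\item[$(*)$] If $\delta([a,\g^>],\g^>)=0$ and $\delta(a,\g_1)=\delta(a,L_2)=0$, then $\delta(a,\g^>)=0$.
\end{itemize}

\emph{Step 1: $\g_0\subset\s$.} No even monomial in $\sT_{1,0}$ or $\sT_{2,0}$ contains a fermion, since two distinct fermions of positive rank have total rank at least $3$. So $\delta(\g_0,\w_1)=\delta(\g_0,L_2)=0$ by Proposition \ref{triangular}.

For odd $j$, let $g$ be the polynomial with $g(a(a+1))=(a+1)^j-a^j$. Then
\[
p_j\otimes1_P-1_P\otimes p_j=g(x^2),
\]
because both sides act in the same way on all $\M_N$ (Lemma \ref{bubbles} and Proposition \ref{basis}). Moving a solid dot round the annulus shows that $[cx^i]=0$ for $i>0$. Hence $[p_j,[c]]=g(0)[c]=[c]$, and applying $B$ gives $[Bp_j,[c]]=0$. Thus $\delta(\g_0,\psi_1)=0$, and $(*)$ gives $\delta(\g_0,\g^>)=0$. The argument for $\g^<$ is the same, with $-g$ in place of $g$.

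\emph{Step 2: $\delta(\g_1,\g_{-1})=0$ and $\w_{\pm1}\subset\s$.} By \eqref{lower}, $\delta(\g_1,\g_{-1})$ lies in $\sT_{0,0}$, and $\delta(L_2,\w_{-1})$ lies in the even part of $\sT_{1,0}$. Neither space contains a monomial with a fermion, so both vanish. Step 1 and $(*)$ now give $\w_{-1}\subset\s$. Symmetrically, $\w_1\subset\s$.

\emph{Step 3: three constants remain.} Write $\mathsf L_n=\Phi(L_n)$ and $\mathsf f_n=\Phi(\psi_n)$. By \eqref{lower}, parity and the first fact above, there are $\alpha,\beta,\gamma\in\Gamma$ with
\begin{equation}\label{three}
[\mathsf L_2,\mathsf f_{-1}]=\mathsf f_1\alpha,\qquad[\mathsf L_{-2},\mathsf f_1]=\mathsf f_{-1}\beta,\qquad\delta(L_2,L_{-2})=\mathsf f_1\mathsf f_{-1}\gamma .
\end{equation}
We claim that they are scalars. By \eqref{symbol}, $\s$ contains the element $[L_1,[L_1,w_{1,j}]]$ with leading term $(1-j)(2-j)w_{3,j}$, for each odd $j\ge3$. So $\s$ meets the span of the $w_{3,j}$ in codimension at most one. We can therefore choose $a\ne0$ in the span of the $w_{1,j}$ with $[a,\psi_1]=0$ and $[a,L_2]\in\s$. We also have $[a,\psi_{-1}]=0$ and $[a,L_{-2}]\in\s$.

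By \eqref{equiv}, $\Phi a$ commutes with the three elements in \eqref{three}, as well as with $\mathsf f_{\pm1}$. Now $[\Phi a,\Gamma]\subset\Phi(\w_1)\Gamma$. Left multiplication by $\mathsf f_1$, $\mathsf f_{-1}$ or $\mathsf f_1\mathsf f_{-1}$ is injective on this space, by Proposition \ref{pbw} and because $\mathsf f_{-1}$ commutes with $\Phi(\w_1)$. So $\Phi a$ commutes with $\alpha,\beta,\gamma$.

On $\F_N$, the element $a$ shifts the point on each line of charge zero with a nonzero coefficient. The eigenvalues of $\alpha,\beta,\gamma$ are thus polynomials in these $N$ points which are invariant under each shift. They are therefore independent of the points. Any finite set of odd power sums is algebraically independent for large $N$, so $\alpha,\beta,\gamma\in\C$.

\emph{Step 4: the values of the constants.} Apply $\operatorname{ad}\mathsf L_1$ repeatedly to \eqref{three}, using \eqref{equiv}, $[L_1,\psi_{-1}]=0$ and $[L_1,L_{-2}]\in\s$. This gives
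\[
[\mathsf L_3,\mathsf f_{-1}]=\alpha\mathsf f_2,\qquad\delta(L_{-2},\psi_3)=0,\qquad\delta(L_{n+1},L_{-2})=\gamma\,\mathsf f_n\mathsf f_{-1}\quad(n\ge1).
\]
Since $\mathsf f_1^2=0$ and $[\mathsf f_1,\mathsf f_{-1}]=0$, the identity
\[
[[\mathsf L_2,\mathsf L_{-2}],\mathsf f_1]=[\mathsf L_2,[\mathsf L_{-2},\mathsf f_1]]-[\mathsf L_{-2},[\mathsf L_2,\mathsf f_1]]
\]
reads $-4\mathsf f_1=\alpha\beta\mathsf f_1-3\mathsf f_1$. So $\alpha\beta=-1$. Replacing $\lambda$ by $\beta\lambda$, we obtain $\beta=1$ and $\alpha=-1$. This says that $\delta(L_2,\psi_{-1})=\delta(L_{-2},\psi_1)=0$.

Next, $\mathsf L_5=[\mathsf L_2,\mathsf L_3]$, so
\[
[\mathsf L_5,\mathsf L_{-2}]=[\mathsf L_2,[\mathsf L_3,\mathsf L_{-2}]]-[\mathsf L_3,[\mathsf L_2,\mathsf L_{-2}]].
\]
The terms without fermions cancel, and what is left is
\[
\gamma\,\mathsf f_4\mathsf f_{-1}=\gamma(2\mathsf f_4\mathsf f_{-1}-\mathsf f_2\mathsf f_1)-\gamma(\mathsf f_4\mathsf f_{-1}-\mathsf f_1\mathsf f_2).
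\]
Hence $2\gamma\,\mathsf f_1\mathsf f_2=0$, and $\gamma=0$ by Proposition \ref{pbw}.

\emph{Step 5: conclusion.} The rule $(*)$ now applies to $\psi_{-1}$, since $[\psi_{-1},\g^>]\subset\g^>$. So $\g_{-1}\subset\s$. It then applies to $L_{-2}$, since $[L_{-2},\g^>]\subset\g^>+\s$. By Lemma \ref{gens}(2), $\g^<\subset\s$. As $\g_0\subset\s$ and $\delta(\g^>,\g^>)=0$, we conclude that $\delta=0$.
\end{proof}

\begin{corollary}\label{derham}
The cohomology of Connes' operator on $\HH^\pm(\Heis_\kappa)$ lies in degree zero. For $\HH^-$, it is the Heisenberg algebra with generators $h_n$, $n\in\Z+\frac12$, and relations $[h_m,h_n]=-\kappa m\,\delta_{m,-n}$. For $\HH^+$, it is the exterior algebra $\Lambda V$ if $\kappa$ is even, and the Clifford algebra $\Cl(V)$ if $\kappa$ is odd.
\end{corollary}
\begin{proof}
Symmetrization identifies $\W_\kappa^\pm$, as a complex, with $\operatorname{Sym}(\w^\pm)\otimes Z$. Here $Z$ is $\C$, $\Lambda V$ or $\Cl(V)$ in the three cases of Theorem \ref{main}, with zero differential. Cohomology commutes with $\operatorname{Sym}$. The complex $\w^+$ is acyclic, and the cohomology of $\w^-$ has as a basis the elements $h_n=t^{-2n}$, $n\in\Z+\frac12$.
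\end{proof}

\end{document}
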